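\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\begin{document}

\title{Linear $G_2$ lifts of D6-branes:\\ when Taub-NUT spaces superpose}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gubser conjectured that the $G_2$ three-form describing supersymmetric D6-branes in flat space is a linear modification of the flat three-form. We give a necessary and sufficient condition, near the branes, for such a linear lift to be exact in any Calabi-Yau background; a proof that the conjecture fails for every non-parallel arrangement of flat branes, whatever modification is chosen; the same conclusion for conical and asymptotically conical branes, when the modification is analytic and decays; and exact linear lifts with holonomy $G_2$ for any number of branes in semi-flat backgrounds.
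\end{abstract}

\section{Introduction}

D6-branes on a special Lagrangian submanifold $L$ of a Calabi-Yau three-fold should lift in M-theory to a $G_2$ manifold, with a Taub-NUT space transverse to $L$. For one flat brane the metric is a non-linear function of a harmonic function $H$, but Gubser observed that the three-form is linear in $H$. In section 3.1 of \cite{G} he conjectured that a suitable linear modification of the flat three-form is an exact $G_2$-structure for curved and intersecting branes too. This would supply the unknown geometries that interpolate between Taub-NUT space and the $G_2$ cones of \cite{AW}. As far as I know, the conjecture has been neither proved nor disproved.

The purpose of this paper is to find out when linearity holds. Since \cite{G} leaves the modification unspecified, it is not enough to test one formula. We allow any closed modification that is proportional to the radius $R$ of the M-theory circle and looks like Taub-NUT near the branes. There are three results.
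\begin{itemize}
\item In any Calabi-Yau background, exactness near the branes is equivalent to one algebraic condition and one linear equation (Theorem A).
\item In $\C^3$, these conditions force the branes to be parallel planes (Theorem B). For flat branes no assumption is needed at the intersections or at infinity. For curved branes we need global hypotheses, and the branes may be arbitrary cones or asymptotically conical.
\item For branes on the fibers of a semi-flat Calabi-Yau manifold, linearity is exact. This gives explicit metrics of holonomy $G_2$ with any number of branes (Theorem C).
\end{itemize}
The main idea is to continue the three-form to negative $R$. The field equations force it to become decomposable at a value near $R=-2r/N$, where $r$ is the distance to a stack of $N$ branes.

The circle reduction of the $G_2$ equations is taken from \cite{KMPT,AS,FHN}, and the algebra of three-forms from \cite{H}. The solutions in \cite{FHN} are expansions in $R$ without branes; see \cite{FHN2} for the current theory of such spaces. The circle quotient of the cone describing two branes is worked out in \cite{ABS}. The closest work on superposition concerns second-order perturbation theory for localized intersections \cite{GKMT,AiW}, and a non-existence result for perpendicular sources within a symmetric ansatz \cite{BFSW}. We assume no symmetry besides the circle, and Theorems A and B do not fix a gauge.

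\section{On linear lifts in a Calabi-Yau manifold}

\subsection{One flat brane, and the general ansatz}

Let $X$ be a Calabi-Yau three-fold, not necessarily complete. In an $SU(3)$ coframe, $J=e^i\wedge f^i$ and $\Omega=\bigwedge_i(e^i+if^i)$. Put $\bar e^i=\frac12\epsilon_{ijk}e^j\wedge e^k$, define $\bar f^i$ likewise, and set
\[
\eta=e^i\wedge\bar f^i,\qquad \zeta=\bar e^i\wedge f^i,\qquad \nu=f^{123}.
\]
Then
\begin{gather*}
\Re\Omega=e^{123}-\eta,\qquad \Im\Omega=\zeta-\nu,\qquad *e^{123}=-\nu,\qquad *\eta=-\zeta,\\
\tfrac12J^2=-\bar e^i\wedge\bar f^i,\qquad \vol=\tfrac16J^3=-e^{123}\wedge f^{123}.
\end{gather*}
The forms $\eta$ and $\nu$ depend only on the special Lagrangian plane $D=\{f^i=0\}$. We write $\eta_D$ and $\nu_D$ when the plane matters.

For a brane at $y=0$ in $\C^3$, take $e^i=dx^i$ and $f^i=dy^i$. The three-form of \cite{G}, with $H=Rh$, is
\begin{equation}\label{one}
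\varphi=\Re\Omega-R\,(h\,\eta+J\wedge\theta),\qquad h=\frac1{2|y|},\qquad d\theta=*_y\,dh .
\end{equation}

In general, let $L\subset X$ be the support of a special Lagrangian integral cycle. Its regular part has a locally constant multiplicity $N\ge1$, and its singular part has zero three-dimensional Hausdorff measure \cite{Alm}. On a circle bundle over $X\setminus L$, with generator $K$ of period $2\pi$, consider
\[
\varphi_R=\Re\Omega+R\chi,\qquad \iota_K\chi=-J,
\]
where $\chi$ is any smooth invariant three-form independent of $R$. There is a unique connection $\theta$ such that $\chi=\beta-J\wedge\theta$, with $\beta$ a form on $X\setminus L$ and $\beta\wedge J=0$. Write $F=d\theta$.

We call $\varphi_R$ a \emph{linear lift} of $L$ if it is closed,
\begin{equation}\label{closed}
d\beta=J\wedge F,
\end{equation}
and if, on approaching any regular point of $L$,
\begin{equation}\label{TN}
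\beta=-\frac N{2r}\,\eta+E,\qquad r|E|+r^2|\nabla E|\to0 .
\end{equation}
Here $r=\dist(\cdot,L)$, and $\eta$ comes from a smooth coframe whose $f^i$ vanish on $TL$. Condition (\ref{TN}) says that the geometry approaches the Taub-NUT model (\ref{one}), with charge $N$, at distances $r\sim R\to0$. Away from $L$ it places no restriction on $\beta$. The lift is \emph{exact at $R>0$} if $\varphi_R$ is a torsion-free $G_2$-structure over $X\setminus L$.

\subsection{The equations}

A three-form $\rho$ with $\rho\wedge J=0$ can be written as
\[
\rho=[\alpha,B,A,a]\equiv\alpha\,e^{123}+B_{ij}\,\bar e^i\wedge f^j+A_{ij}\,e^i\wedge\bar f^j+a\,f^{123},
\]
with $A$ and $B$ symmetric. Hitchin's quartic, which is the same in every symplectic coframe, is
\[
\lambda=-\alpha\det A-a\det B+\tr(\adj A\,\adj B)-\tfrac14(\alpha a-\tr AB)^2 .
\]
Define the cubic $\rho^\sharp$ by $\delta\lambda\,\vol=\delta\rho\wedge\rho^\sharp$. For $\rho=\Re\Omega$ we have $\lambda=1$ and $\rho^\sharp=\Im\Omega$. For $\rho=[\alpha,0,-M,a]$ we have
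\begin{equation}\label{normal}
\begin{aligned}
\lambda&=\alpha\det M-\tfrac14\alpha^2a^2,\\
\rho^\sharp&=\left[-\tfrac12\alpha^2a,\ \alpha\adj M,\ -\tfrac12\alpha aM,\ \tfrac12\alpha a^2-\det M\right].
\end{aligned}
\end{equation}
If $\alpha\neq0$, the symplectic shear $e^i\to e^i+B_{ij}f^j/\alpha$ brings $\rho$ to this form.

Now take $\rho=\rho_R=\Re\Omega+R\beta$, and suppose that $\varphi_R=\rho-RJ\wedge\theta$ is a $G_2$-structure. Splitting off the direction of $K$ leaves the $SU(3)$-structure $(\lambda^{1/6}J,\ \rho+i\lambda^{-1/2}\rho^\sharp)$ and the unit one-form $\lambda^{-1/6}R\theta$. Hence
\[
*\varphi_R=\tfrac12\lambda^{1/3}J^2+R\,\theta\wedge\sigma,\qquad \sigma=\lambda^{-2/3}\rho^\sharp .
\]
The vertical and horizontal parts of $d{*\varphi_R}=0$ are
\begin{gather}
d\sigma=0,\label{vert}\\
d\lambda\wedge\tfrac12J^2+3R\,F\wedge\rho^\sharp=0.\label{hor}
\end{gather}

Equations (\ref{closed}) and (\ref{vert}) already suffice for exactness. Indeed, a closed $G_2$-structure has $d{*\varphi}=-{*\tau}$ with $\tau\in\Lambda^2_{14}$, and such a form obeys $|\tau\wedge\tau|=|\tau|^2$ \cite{Br2}. If (\ref{vert}) holds, then $d{*\varphi}$ is horizontal, so $\tau$ contains a factor of $\theta$. Then $\tau\wedge\tau=0$, and so $\tau=0$.

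The left side of (\ref{hor}) is a polynomial in $R$ of degree at most four, and it vanishes at $R=0$. Therefore, \emph{if a linear lift is exact at four values of $R$, then (\ref{hor}) holds for all real $R$}.

Let us record what the term linear in $R$ then says. Define
\[
m=\tfrac13\langle\beta,\Re\Omega\rangle,\qquad \Psi=m\Im\Omega-*\beta .
\]
Since $\lambda=1+3Rm+O(R^2)$, we get $F\wedge\Im\Omega=-dm\wedge\frac12J^2$. Also $F\wedge J^2=0$, by (\ref{closed}). These are the abelian monopole equations of \cite{KMPT,FHN}, and they imply
\[
*F=-J\wedge F+dm\wedge\Re\Omega .
\]
To check this pointwise identity, note that it holds when $F$ is primitive of type $(1,1)$ and $dm=0$. It also holds for $(F,dm)=(\bar f^1,f^1)$, and the $SU(3)$ images of these cases span all solutions. Since $*\Psi=\beta-m\Re\Omega$, we conclude that
\begin{equation}\label{lin}
dF=0,\qquad d{*F}=0,\qquad d^*\Psi=F .
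\end{equation}
In particular $F$ is harmonic, and $\Psi$ is harmonic wherever it is closed.

\subsection{The criterion for exactness}

\noindent{\bf Theorem A.} {\it Suppose a linear lift is exact at four values of $R$. Then in a neighborhood of each regular point of $L$, with $L$ removed, there are a smooth field $D$ of special Lagrangian planes and smooth functions $c$ and $k$ such that
\begin{equation}\label{crit}
\beta=c\Re\Omega-k\,\eta_D,\qquad \Psi=\tfrac13c\Im\Omega-k\,\nu_D,\qquad d\Psi=0 .
\end{equation}
As $r\to0$, we have $D\to TL$ and $2rk\to N$. The function $c$ is constant along curves tangent to $D$.

Conversely, wherever (\ref{closed}) and (\ref{crit}) hold, $\varphi_R$ is a torsion-free $G_2$-structure for all $R>0$ with $1+Rc>0$ and $1+R(c+k)>0$.}

\medskip
We first show that some $\rho_R$ is decomposable. Work at a point close to $L$, and let $\epsilon=r+r|E|+r^2|\nabla E|$, which is small by (\ref{TN}). Put $h_0=N/2r$ and $s=1+Rh_0$, so that
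\[
\rho_R=e^{123}-s\eta+RE .
\]
We use only $|s|\le\frac12$, where $R$ is negative. Write $dr=n_if^i+O(\epsilon)$, with $n$ a unit vector. Equations (\ref{closed}) and (\ref{TN}) give
\[
rRF=(1-s)\,n_i\bar f^i+O(\epsilon).
\]
Shear $\rho_R$ to the form $[\alpha,0,-M,a]$. This changes the coframe by $O(\epsilon)$. With $d$ taken at fixed $R$, we have $r\,ds=(1-s)\,dr$, and so
\begin{gather*}
\alpha=1+O(\epsilon),\qquad M=s{\bf 1}+O(\epsilon),\qquad a=O(\epsilon),\qquad \partial_sM={\bf 1}+O(\epsilon),\\
r\,d\alpha=O(\epsilon),\qquad r\,da=O(\epsilon),\qquad r\,dM=(1-s)\,{\bf 1}\,n_if^i+O(\epsilon).
\end{gather*}

We now compute $d\lambda$ in two ways. Differentiating the scalar in (\ref{normal}) gives
\[
r\,d\lambda=(1-s)\,\alpha\tr(\adj M)\,n_if^i+O\big(\epsilon(|a|+|M|^2)\big).
\]
Inserting $F$ and $\rho^\sharp$ in (\ref{hor}) gives
\[
r\,d\lambda=3(1-s)\left(-\tfrac12\alpha^2a\,n_ie^i+\alpha\,(\adj M\,n)_if^i\right)+O\big(\epsilon(|a|+|M|^2)\big).
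\]
Comparing the $e^i$ components first, and then the $f^i$ components, we find
\begin{equation}\label{key}
a=O(\epsilon|M|^2),\qquad G(M)\equiv3\adj M\,n-\tr(\adj M)\,n=O(\epsilon|M|^2).
\end{equation}

Let $s_0=O(\epsilon)$ be the unique zero of $\tr M(s)$. It depends smoothly on the point. I claim that $M(s_0)=0$. Otherwise write $M(s_0)=\delta\,T$, with $\delta>0$, $\tr T=0$ and $\tr T^2=1$. Applying (\ref{key}) at $s_0$ and at $s_0+\delta$ shows that $G(T)$ and $G(T+{\bf 1})$ are both $O(\epsilon)$. By the Cayley-Hamilton theorem,
\[
\adj T=T^2-\tfrac12{\bf 1},\qquad \adj(T+{\bf 1})=\adj T-T+{\bf 1}.
\]
Therefore
\[
G(T+{\bf 1})-G(T)=-3Tn,\qquad G(T)=3T^2n-n .
\]
The first equation gives $Tn=O(\epsilon)$, and the second then gives $n=O(\epsilon)$. This is impossible for a unit vector, so the claim holds.

By (\ref{key}), $a$ has a double zero at $s_0$. Let $R_0=(s_0-1)/h_0$. In the sheared coframe at $s_0$, we have $\rho_{R_0}=\alpha e^{123}$, and $\partial_s\rho=\beta/h_0$ has no $f^{123}$ component. Thus $\beta\wedge\rho_{R_0}=0$, and hence
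\[
\Re\Omega\wedge\rho_{R_0}=0 .
\]
The kernel of $\rho_{R_0}$ is Lagrangian. Its orthogonal complement $D$ is Lagrangian too, and it tends to $TL$ as $r\to0$. Choose a unitary coframe adapted to $D$. Then $\rho_{R_0}=t\,e^{123}$ with $t>0$, and $\Omega=e^{i\vartheta}\bigwedge(e^i+if^i)$ with $\vartheta$ small. The last displayed equation says that $\sin\vartheta=0$, so $D$ is special Lagrangian.

Solving $\Re\Omega+R_0\beta=t\,e^{123}$ gives the expression for $\beta$ in (\ref{crit}), with
\[
c=(t-1)/R_0,\qquad k=-t/R_0=h_0\,(1+O(\epsilon)).
\]
The expression for $\Psi$ follows from its definition, since $m=k+\frac43c$.

It remains to examine (\ref{vert}) for $\beta$ of this form. Put $W=1+Rc$ and $V=1+R(c+k)$. Then $\rho_R=We^{123}-V\eta$ and $\lambda=WV^3$. Near $L$ we have $V>0$, so $W>0$ at the values of $R$ where the lift is exact. By (\ref{normal}),
\[
\sigma=W^{1/3}\Im\Omega-RW^{-2/3}k\nu,\qquad
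d\sigma=RW^{-2/3}\left(d\Psi+\frac{2Rk}{3W}\,dc\wedge\nu\right).
\]
Every term of $d(k\nu)$ and of $dc\wedge\nu$ contains at least two $f$'s. The terms of $d\Psi$ containing $e^{123}$ therefore come from $\frac13dc\wedge\zeta$ alone, and they vanish exactly when $dc|_D=0$. So each of the equations $d\sigma=0$ and $d\Psi=0$ implies $dc|_D=0$, which means $dc\wedge\nu=0$. The two equations are thus equivalent. This proves both directions of Theorem A.

\section{On D6-branes in flat space}

Now take $X=\C^3$. Let $\mu$ be the volume measure of $L$, counted with multiplicity. At a regular point $p$ write $\nu_p=\nu_{T_pL}$, and define
\[
\kappa(x)=\sup_{p\ne x}\frac{|\nu_p-\nu_x|}{|p-x|}.
\]
This is locally bounded on the regular part of $L$.

\medskip
\noindent{\bf Theorem B.} {\it Suppose $L\subset\C^3$ has a linear lift that is exact at four values of $R$. Assume one of the following.
\begin{itemize}
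\item[(i)] Near some regular point, $L$ is a piece of a plane.
\item[(ii)] The form $\beta$ is real-analytic off $L$, with $|\beta|\le C/r$. Every ball of radius $t$ has $\mu$-measure at most $Ct^3$. Some connected component of the regular part of $L$ contains points $x_j$ with $\kappa(x_j)\to0$.
\end{itemize}
Then $L$ is a union of parallel planes. In case (ii), $\varphi_R$ is (\ref{one}) with $h=\sum_aN_a/(2|y-y_a|)$.}

\medskip
The conditions on $L$ in (ii) hold for every special Lagrangian cone, however singular, since $\kappa(tx)=\kappa(x)/t$. They also hold if $L$ is smooth outside a compact set and asymptotic in $C^2$ to a cone with embedded link, with one sheet on each end. Lawlor necks and the Harvey-Lawson smoothings are examples.

For planes through the origin, the obvious candidate is the sum of the single-brane modifications, $\beta=-\sum_ah_a\eta_a$. Its coefficients are homogeneous of degree $-1$, so dilations relate all values of $R$. By (i), if the planes are not all the same, this candidate is exact at no $R>0$. The same goes for any other $\beta$ with this homogeneity.

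\subsection{Intersecting planes}

For case (i), choose coordinates in which the given piece of $L$ lies in $P=\{y=0\}$. Near it, $\Psi$ is harmonic by (\ref{lin}) and (\ref{crit}).

The primitive three-forms orthogonal to $\Re\Omega$ and $\Im\Omega$ form the $SU(3)$ representation on complex symmetric $3\times3$ matrices. The projection of $\nu_P$ to this space is non-zero and $SO(3)$-invariant, so we may identify it with ${\bf 1}$. For $D=gP$ with $g\in SU(3)$, the projection of $\nu_D$ is then $gg^T$. Hence $-\Psi$ projects to a harmonic matrix $Z=k\,gg^T$, which obeys
\[
Z\bar Z=k^2{\bf 1},\qquad \det Z=k^3 .
\]
By (\ref{TN}), the harmonic matrix $Y=Z-(N/2r){\bf 1}$ is $o(1/r)$. Such a singularity is removable in codimension three, so $Y$ is real-analytic across $P$.

Denote traceless parts by a subscript $0$. The first constraint on $Z$ reads
\[
N(\Re Y)_0+r\,(Y\bar Y)_0=0 .
\]
On a line normal to $P$ we have $r=|t|$, while both matrices are analytic in $t$. So they vanish separately. Thus $Y=b{\bf 1}+iS$, where $b$ is real, $S$ is real symmetric, and $S^2$ is a multiple of ${\bf 1}$. The reality of $\det Z$ gives
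\[
(N/2r+b)^2\tr S=\det S .
\]
If $S\ne0$, its three eigenvalues have a common modulus $\omega>0$. Then $|\tr S|\ge\omega$ and $|\det S|=\omega^3$, so $|N/2r+b|\le\omega$. This fails for small $r$, because $Y$ is bounded. Therefore $S=0$, and $D=P$ near the brane.

With $D$ constant, $d\Psi=0$ says that $c$ is constant and $k=k(y)$. Then $F=d^*\Psi=*_y\,dk$, so $\iota_vF=0$ for every $v\in P$. By (\ref{lin}), $F$ is analytic on the connected set $\C^3\setminus L$, so this holds everywhere.

Now approach any other regular point $p$ of $L$ from a normal direction $n$. Then $r^2F$ tends to $-\frac12N\,n_i\bar f^i$. The common kernel of these forms, as $n$ varies, is $T_pL$. Hence $T_pL=P$. A cycle with constant tangent plane $P$ is invariant under translations along $P$, so it is a union of parallel planes.

The argument gives $T_pL=P$ equally well in any connected open subset of $\C^3$. So the conjecture cannot be saved by removing a neighborhood of the intersections, provided the remaining region is connected and meets two non-parallel branes.

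\subsection{Curved branes}

In case (ii), $\Psi$ is analytic and is closed near $L$. It is therefore closed and harmonic on all of $\C^3\setminus L$. We first show that
\begin{equation}\label{newton}
\Psi(z)=-\frac1{2\pi^2}\int_L\frac{\nu_p}{|z-p|^4}\,d\mu(p).
\end{equation}
The right side is harmonic off $L$, and it is $O(1/r)$ by the volume bound. Since $\int_{\R^3}(|x|^2+r^2)^{-2}d^3x=\pi^2/r$, it has the same leading singularity as $\Psi$ at regular points. The difference $w$ of the two sides thus extends harmonically across the regular part of $L$.

The monotonicity formula gives $\mu(B_t(x))\ge C^{-1}t^3$ for $x\in L$. Together with the upper bound, this shows that the part of $B_t(x)$ within distance $s\le t$ of $L$ has volume $O(t^3s^3)$. Hence
\[
\int_{B_t(x)}|w|\le Ct^5 .
\]
Cover a compact part of the singular set by balls with $\sum t_i^3$ arbitrarily small. Take a partition of unity supported in the doubled balls, with $j$-th derivatives $O(t_i^{-j})$ \cite[Lemma 3.1]{HP}. Pairing $\Delta w$ with a test function gives $O(\sum t_i^{-2}t_i^5)$, so $w$ is harmonic on $\C^3$. Its averages over large balls tend to zero, so $w=0$. This proves (\ref{newton}).

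Every special Lagrangian plane $\Pi$ has $|\nu_\Pi|=1$ and $\langle\nu_\Pi,\Im\Omega\rangle=-1$. Evaluate $\langle\Psi,\Im\Omega+\nu_\Pi\rangle$ using (\ref{crit}), and again using (\ref{newton}). Near the regular part of $L$, the result is
\begin{equation}\label{var}
c+\frac k2\,|\nu_D-\nu_\Pi|^2=\frac1{4\pi^2}\int_L\frac{|\nu_p-\nu_\Pi|^2}{|z-p|^4}\,d\mu(p).
\end{equation}
So $c$ is the minimum of the right side over $\Pi$. It measures how much the tangent planes of $L$ vary, as seen from $z$.

Suppose the tangent planes are not all equal. They then already vary on a bounded part of $L$. Taking $\Pi=D$ in (\ref{var}) gives a constant $\delta>0$ such that
\begin{equation}\label{lower}
c\ge\delta\quad\hbox{near }x_1 .
\end{equation}
On the other hand, let $x$ be the point of $L$ nearest to $z$, and take $\Pi=T_xL$. We have $|z-p|\ge\max(r,\frac12|x-p|)$ and $|\nu_p-\nu_x|\le\min(2,\kappa(x)|p-x|)$. Summing over dyadic shells gives
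\begin{equation}\label{upper}
0\le c(z)\le C\kappa(x),
\end{equation}
where $C$ depends only on the volume bound.

We now carry the value of $c$ from $x_1$ to $x_j$. Fix a smooth path between them in the regular part of $L$. Close to this path, (\ref{newton}) gives
\[
\Psi+m\nu_x=\frac1{2\pi^2}\int_L\frac{\nu_x-\nu_p}{|z-p|^4}\,d\mu(p)=O\big(\log(1/r)\big),
\]
where we used $m=\langle\Psi,\Im\Omega\rangle$. By (\ref{crit}) and (\ref{upper}), the left side is $k(\nu_x-\nu_D)+O(1)$. The angle between $D$ and $T_xL$ is therefore $O(r\log(1/r))$.

Lift the path through the nearest-point projection to a curve tangent to $D$. Along the lift,
\[
|\dot r|\le C_j\,r\log(1/r),
\]
so $\log\log(1/r)$ changes by a bounded amount. A lift that starts close enough to $x_1$ thus exists along the whole path, never meets $L$, and ends as close to $x_j$ as we like. By Theorem A, $c$ is constant on it. Now (\ref{lower}) and (\ref{upper}) give $\delta\le C\kappa(x_j)$ for every $j$, which contradicts $\kappa(x_j)\to0$.

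So $L$ is a union of parallel planes, and (\ref{newton}) becomes $\Psi=-h\nu$. Then $\beta=*\Psi+m\Re\Omega=-h\eta$. This completes the proof of Theorem B.

\section{On semi-flat backgrounds}

Curved backgrounds allow more solutions of (\ref{crit}). Let $u$ be a convex function on a convex domain $U\subset\R^3$, with $\det u_{ij}=1$, where $u_{ij}=\partial_i\partial_ju$. The semi-flat Calabi-Yau structure \cite{H2} on $X=\R^3\times U$ is
\[
J=dx^i\wedge dy^i,\qquad \Omega=\bigwedge_i\,(dx^i+i\,u_{ij}dy^j).
\]
Let $u^{ij}$ be the inverse matrix, and $*_u$ the Hodge star of the metric $u_{ij}dy^idy^j$ on $U$. Place single branes on the fibers over distinct points $y_{(1)},\dots,y_{(\ell)}$, with $\ell\ge1$. Choose $h\ge0$ with
\[
u^{ij}\partial_i\partial_jh=-2\pi\sum_a\delta_{y_{(a)}} .
\]
The form $*_u\,dh$ is closed away from these points and has periods in $2\pi{\bf Z}$. It is therefore the curvature of a connection $\theta$.

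One should expect linearity here, because these branes are mirror to D3-branes, whose fields superpose. Mirror symmetry of the semi-flat supersymmetry equations is established in \cite{LTY}, and the local form of the solution below is an instance of that idea. The metrics differ from the $T^4$-invariant ones of \cite{Ba}, whose orbits are coassociative.

\medskip
\noindent{\bf Theorem C.} {\it For every $R>0$, with $V=1+Rh$, the form
\[
\varphi_R=dx^{123}-dx^i\wedge\left(V\,{*_u}\,dy^i+R\,dy^i\wedge\theta\right)
\]
is a torsion-free $G_2$-structure, with metric
\[
ds^2=u^{ij}dx^idx^j+V\,u_{ij}dy^idy^j+V^{-1}R^2\theta^2 .
\]
It extends smoothly over the branes, to a simply connected manifold with $b_2=\ell-1$. The holonomy is all of $G_2$ unless $u_{ij}c_j$ is constant for some constant vector $c\neq0$.}

\medskip
Take $e=(u_{ij})^{-1/2}dx$ and $f=(u_{ij})^{1/2}dy$. Then $\eta=dx^i\wedge*_u\,dy^i$ and $\nu=dy^{123}$, and our form has $\beta=-h\eta$. The cofactor matrix $u^{ij}$ is divergence-free, so
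\[
d\beta=u^{ij}\partial_jh\;dx^i\wedge dy^{123}=J\wedge*_u\,dh .
\]
Also $\Psi=-h\,dy^{123}$ is closed. Theorem A gives exactness away from the branes.

Near a brane, use oriented normal coordinates $w^k$ on $U$, with $r=|w|$. In this paragraph $O(r^j)$ includes the corresponding estimates on all derivatives. Hadamard's expansion of the Green's function gives $h=1/(2r)+b+O(r)$, with $b$ constant, and we have $*_u=*_0+O(r^2)$. So $d\theta$ differs from the Dirac monopole field $d\theta_0$ by a closed form that is $O(1)$. Radial integration gives a gauge with $\theta=\theta_0+O(r)$. Hence
\[
V\,{*_u}\,dw^k+R\,dw^k\wedge\theta=R\left(\frac{*_0\,dw^k}{2r}+dw^k\wedge\theta_0\right)+(1+Rb)\,{*_0}\,dw^k+O(r).
\]
Pull this back by the Hopf map, in which $w$ is quadratic in $q\in\R^4$. The forms in the large parentheses are the constant hyperkahler forms of $\R^4$. The next term is smooth and vanishes at $q=0$, and the remainder is $O(|q|^4)$. Since $y$ is a smooth function of $w$, the form $\varphi_R$ extends as a $C^3$ torsion-free $G_2$-structure. Its metric is Ricci-flat, so it is analytic in harmonic coordinates \cite{DK}, and so is the parallel form $\varphi_R$. As for multi-center Taub-NUT, the resulting manifold retracts onto a chain of $\ell-1$ two-spheres.

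On a simply connected manifold, the holonomy is smaller than $G_2$ exactly when there is a non-zero parallel one-form \cite{Br1}. The space of such forms is closed under the cross product, so it would have dimension $1$, $3$ or $7$. The connected abelian symmetry group $\R^3\times U(1)$ acts orthogonally on this odd-dimensional space, so it fixes some parallel $\xi\ne0$.

Since $\xi$ is closed and invariant, $\xi(\partial/\partial x^i)=c_i$ and $\xi(K)$ are constant. The latter is zero, because $K$ vanishes on the branes. On a brane, circle invariance makes the dual of $\xi$ tangent to $\R^3$, so $c\ne0$. The reflection $x\to-x$ is an isometry, so the odd part $c_idx^i$ of $\xi$ is itself parallel. Its dual $u_{ij}c_j\,\partial/\partial x^i$ is then a Killing field, which forces $u_{ij}c_j$ to be constant. This proves Theorem C.

For an explicit example, take
\[
u=\frac{y_1^2+y_2^2}{2y_3}+\frac{y_3^4}{12},\qquad y_3>0 .
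\]
With $p=(y_1/y_3,\,y_2/y_3)$ and $t=\frac23y_3^{3/2}$, the base metric is $y_3(|dp|^2+dt^2)$. Its Laplacian is proportional to $\Delta_p+\partial_t^2+\frac1{3t}\partial_t$. Weinstein's fundamental solution \cite{W} gives
\[
h=\frac{(2/3)^{1/3}}{B(\frac16,\frac12)}\sum_{a=1}^\ell\int_0^\pi
\frac{(\sin\vartheta)^{-2/3}\,d\vartheta}{\left(|p-p_a|^2+t^2+t_a^2-2tt_a\cos\vartheta\right)^{2/3}},
\]
where the Euler beta function normalizes each pole to $1/(2r)$. For $i=1,2$ we have $u_{ij}c_j=c_i/y_3-c_3y_i/y_3^2$, and both are constant only if $c=0$. So the holonomy is $G_2$ for every number of branes, all distinct positions, and every $R>0$.

\subsection{Addendum: further remarks on what remains open}

The explicit metrics above are incomplete at $y_3=0$. I have not determined whether every solution of (\ref{crit}) in a curved background is semi-flat. Nor have I shown that the global hypotheses in Theorem B(ii) can be dropped.

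Finally, Theorem B does not say that intersecting branes have no $G_2$ lift, and it does not construct one. It says that the three-form of any such family of lifts must depend non-linearly on the radius of the M-theory circle, in every gauge that respects the Taub-NUT behavior (\ref{TN}).

\end{document}
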